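\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pa}{\partial}
\newcommand{\Hir}{\mathbb{F}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Critv}{\operatorname{Critv}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

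\title[Bifibration structures via families of Lefschetz fibrations]{A short construction of symplectic 6-manifolds from compatible pairs via families of Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Lefschetz bifibration is a map from a $6$-manifold to a ruled surface which restricts to a $4$-dimensional Lefschetz fibration over a generic line of the ruling. Its critical values determine a factorization in a braid group, compatible with the monodromy of that fibration. Hayano proved that, conversely, such compatible pairs are realized by bifibrations, whose total spaces are symplectic under a mild hypothesis. We give a shorter proof, in which no braid is lifted to a diffeomorphism. The local models are joined along a single $4$-dimensional fiber, and the result is closed up using one fact: the automorphisms of a Lefschetz fibration which cover the identity and fix the boundary form a connected group. We also shorten the construction of the symplectic form. The argument includes the case of annular fibers, which was left out before.
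\end{abstract}

\maketitle

\section{Introduction}

By work of Kas \cite{Kas} and Matsumoto \cite{Mat}, a positive relation in a mapping class group defines a Lefschetz fibration, and by work of Gompf \cite{GS,Gom} the total space is nearly always symplectic. Donaldson's pencils \cite{Don} lead in the opposite direction. In dimension six, the maps to $\PP^2$ studied by Auroux and Katzarkov \cite{AK,Aur} produce two pieces of data: a braid monodromy factorization, and the monodromy of a $4$-dimensional Lefschetz pencil. Auroux \cite{Aur} stated that the manifold can be rebuilt from these data. Hayano \cite{Hay} proved that a compatible pair of this kind, with any power of the full twist, is realized by a Lefschetz bifibration over a Hirzebruch surface, and he constructed symplectic forms on the total spaces. As far as we know, his is the only earlier proof.

That proof lifts each factor of the braid factorization to a diffeomorphism of a $4$-dimensional fiber $W$, normalized in complex charts at the critical points. Local models are then glued in along circles of fibers. This requires an existence and uniqueness theorem for normalized lifts, and a calculation of the monodromy of each model in the chosen charts. Three further gluings close up the manifold.

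The purpose of this paper is to prove the same theorems without these steps. The argument has three parts.

\begin{enumerate}[(I)]
\item
Each factor gives a family over a disk with one fiber equal to $W$. We join these families \emph{along that one fiber}. Nothing has to be known about their monodromies as diffeomorphisms, and the theorem over $D^2\times D^2$ follows at once. (Theorem~\ref{thm:disk}.)

\item
In the chart at infinity of the Hirzebruch surface the boundary braid is trivial. The remaining obstruction to closing up is therefore an automorphism of a fiber \emph{covering the identity}. Any such automorphism is isotopic to the identity, with no normalization at the critical points. A circle action takes care of the sections and the fiber at infinity together. (Theorems~\ref{thm:closed} and~\ref{thm:iso}.)

\item
We apply Thurston's argument \cite{Thu} along the flag $\Ker dF\subset \Ker d(\rho_m\circ F)\subset TX$, where $F$ is the bifibration and $\rho_m$ the ruling. In this order, negative double points need no estimate, and one open cover of $X$ replaces the nested covers of \cite{Hay}. (Theorem~\ref{thm:symp} and Proposition~\ref{prop:class}.)
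\end{enumerate}

We thereby obtain Theorems 2.6, 2.7, 2.9 and 5.1 and Proposition 5.2 of \cite{Hay}, without the hypothesis $(g,b)\neq(0,2)$. (Hayano indicates that this hypothesis can be removed by refining his argument.) No result of \cite{Hay} is used. Beyond basic differential topology and the Picard--Lefschetz formula, we rely on three classical facts about surfaces, stated in Section~\ref{subsec:LF}.

Several ingredients are borrowed. The local models and the reduction for closed torus fibers are, up to coordinates, those of \cite{Hay}. The removal of a pair of opposite twists by rotating a node, in the proof of Theorem~\ref{thm:iso}, also appears there. The first half of that theorem is a form of the uniqueness theorem of Kas and Matsumoto, and the rescaling in the second half is the Alexander trick. Assembling a curve factor by factor is Moishezon's construction (see \cite{KK}). Automorphisms of Lefschetz pencils were studied in \cite{Aur,AMP}. The way of averaging almost complex structures, and of patching forms near singular fibers, is Gompf's \cite{Gom}.

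Section~\ref{sec:def} contains the definitions and the statements of the construction theorems. Section~\ref{sec:iso} treats isomorphisms of Lefschetz fibrations. The bifibrations are built in Section~\ref{sec:construction}, and their almost complex and symplectic structures in Section~\ref{sec:symp}.

\subsection*{Conventions and notations}

Manifolds are smooth and oriented, possibly with corners. Charts and diffeomorphisms preserve orientations. We regard the closed unit disk $D^2$ as a subset of $\C\subset\PP^1$. The critical points and critical values of a map $f$ are denoted by $\Crit(f)$ and $\Critv(f)$. For a compact surface $\Sigma$, let $\cD(\Sigma)$ be the group of diffeomorphisms equal to the identity near $\Pa\Sigma$, and put $\cM(\Sigma)=\pi_0\cD(\Sigma)$. Products of mapping classes are read from left to right. We write $t_c$ for the right-handed Dehn twist along a curve $c$, and $\tau_\mu$ for the positive half twist along an arc $\mu$. The braid group $B_d$ is the fundamental group of the space of $d$-point subsets of $\Int(D^2)$. The full twist $t_\Pa$ is the class of the loop $u\mapsto uR$, $|u|=1$, where $R$ is the base point.

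\section{Fibration structures and compatible pairs}\label{sec:def}

\subsection{Lefschetz fibrations and their monodromies}\label{subsec:LF}

Let $\Sigma=\Sigma_g^b$ be a compact connected surface of genus $g$ with $b$ boundary components, and let $\delta_1,\ldots,\delta_b$ be curves parallel to these components. We call a simple closed curve \emph{essential} if it does not bound a disk; it may be parallel to the boundary. The following facts are classical.

\begin{enumerate}[(S1)]
\item
If $(g,b)\neq(0,0),(1,0)$, each component of $\cD(\Sigma)$ is contractible \cite{Sma,EE,ES}.

\item
An essential curve $c$ is determined up to isotopy by $t_c$ \cite[Proposition 3.6]{PR}. It is not freely homotopic to its reverse, since no non-trivial element of $\pi_1(\Sigma)$ is conjugate to its inverse.

\item
Let $\Sigma'$ be the complement of an open annulus around an essential curve, and let $c_+,c_-$ be the two new boundary circles. The kernel of $\cM(\Sigma')\to\cM(\Sigma)$ is generated by $t_{c_+}t_{c_-}^{-1}$; see \cite[Theorem 4.1]{PR} or \cite[Theorem 3.18]{FM}. (For a curve parallel to the boundary this is immediate, since $\Sigma'$ is then a copy of $\Sigma$ together with an annulus.)
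\end{enumerate}

\begin{definition}
A \emph{Lefschetz fibration} over a disk $D\subset\C$ is a proper map $h:W\to D$ with regular fiber $\Sigma$ and finitely many critical points. These lie in $\Int(W)$ and in distinct fibers, and each has a complex chart $(z,w)$ in which $h=r+zw$ for a constant $r$. We require the vanishing cycles to be essential. We include in the data a trivialization of $h$ near the \emph{horizontal boundary}, which is the union of the boundaries of the fibers.
\end{definition}

With $R=\Critv(h)$, parallel transport gives the \emph{monodromy representation} $\pi_1(D\setminus R)\to\cM(\Sigma)$. It sends the meridian loop of a path ending in $R$ to the twist along the vanishing cycle of that path. Conversely, any homomorphism $\theta$ sending meridian loops to non-trivial Dehn twists arises in this way. One takes the $\Sigma$-bundle with monodromy $\theta$ over the complement of small disks around $R$, and fills in each disk with the standard nodal model \cite{Kas}, \cite[\S8.2]{GS}.

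\subsection{Bifibrations and their monodromies}

Let $\rho:Z\to E$ be either the first projection $D^2\times D^2\to D^2$ or the ruling $\rho_m:\Hir_m\to\PP^1$ of a Hirzebruch surface. Let $S_m\subset\Hir_m$ be the section of self-intersection $-m$. A complex chart $(x,y)$ of $Z$ is \emph{fibered} if $x$ is pulled back from a chart of $E$.

\begin{definition}[\cite{Hay}]\label{def:bif}
A smooth map $F:X\to Z$ on a compact $6$-manifold is a \emph{Lefschetz bifibration} if the following conditions hold.
\begin{enumerate}[(1)]
\item
Each critical point is a \emph{fold}, modeled on $(z_1,z_2^2+z_3^2)$, or a \emph{cusp}, modeled on $(z_1,z_2^3+z_1z_2+z_3^2)$ with a fibered chart in the target.

\item
No fiber contains more than two critical points. Near the image of two critical points, $\Critv(F)$ is $\{y=0\}\cup\{y=x\}$ or $\{y=0\}\cup\{y=\overline{x}\}$ in a fibered chart. We speak of a \emph{positive} or \emph{negative double point}.

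\item
Where the rest of $\Critv(F)$ is tangent to a fiber of $\rho$, the map $F$ is modeled on $(z_1^2+z_2^2+z_3^2,z_1)$ with a fibered chart in the target. We speak of a \emph{branch point}.

\item
The images of cusps, double points and branch points, called \emph{special values}, lie in $\Int(Z)$ and in distinct fibers of $\rho$. The set $\Critv(F)$ misses $D^2\times\Pa D^2$, respectively $S_m$.

\item
The boundary $\Pa X$ consists of $F^{-1}(\Pa Z)$ and disjoint circle bundles over $Z$. Critical points on $\Pa X$ are folds lying over $\Pa E$, with the model restricted to $\operatorname{Im}z_1\geq0$.
\end{enumerate}
\end{definition}

\subsubsection{Monodromy representations}

Suppose first that $Z=D^2\times D^2$, and fix a generic base point $q_0\in D^2$. Over $\{q_0\}\times D^2$ the map $F$ is a $4$-dimensional fibration with a set $R$ of $d$ critical values. Its monodromy is the \emph{fiber monodromy representation} of $F$. Join $q_0$ to the projections of the special values by disjoint paths, ordered counterclockwise. Along the $i$-th path two points of $R$ collide along an arc $\mu_i$, and the meridian loop of this path carries the braid $\tau_{\mu_i}^{\epsilon_i}$. Here $\epsilon_i$ is $1$, $\pm2$ or $3$ for a branch point, a double point of that sign, or a cusp. The word $\tau_{\mu_1}^{\epsilon_1}\cdots\tau_{\mu_n}^{\epsilon_n}$ is a \emph{braid monodromy factorization} of $F$. For $Z=\Hir_m$, both notions are defined after deleting neighborhoods of $S_m$ and of a generic fiber of $\rho_m$.

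\begin{definition}
Let $R\subset\Int(D^2)$ be finite, and let $\theta:\pi_1(D^2\setminus R)\to\cM(\Sigma)$ send meridian loops to non-trivial Dehn twists. Let $\mu\subset\Int(D^2)$ be an arc meeting $R$ exactly in its ends. Its two halves define two vanishing cycles in the fiber over its midpoint. We say that $\tau_\mu^\epsilon$ is \emph{compatible} with $\theta$ if, up to isotopy, these cycles coincide ($\epsilon=1$), are disjoint ($\epsilon=\pm2$), or cross exactly once ($\epsilon=3$). A \emph{compatible pair} consists of $\theta$ and a word $\tau_{\mu_1}^{\epsilon_1}\cdots\tau_{\mu_n}^{\epsilon_n}$ in such factors.
\end{definition}

\subsubsection{Realization of compatible pairs}

\begin{theorem}\label{thm:disk}
Every compatible pair consists of the fiber monodromy representation and a braid monodromy factorization of a Lefschetz bifibration over $D^2\times D^2$.
\end{theorem}

\begin{theorem}\label{thm:closed}
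Suppose that a compatible pair satisfies
\[
\tau_{\mu_1}^{\epsilon_1}\cdots\tau_{\mu_n}^{\epsilon_n}=t_\Pa^m
\qquad\text{and}\qquad
\theta(\alpha_\Pa)=t_{\delta_1}^{a_1}\cdots t_{\delta_b}^{a_b},
\]
where $\alpha_\Pa$ is the counterclockwise loop $\Pa D^2$ and $a_k\in\Z$. Then there are a closed $6$-manifold $X$, a Lefschetz bifibration $F:X\to\Hir_m$, and disjoint sections $\cS_1,\ldots,\cS_b$ of $F$ with the following properties.
\begin{itemize}
\item
On the complement of tubular neighborhoods of the $\cS_k$, the monodromies of $F$ are the given pair.

\item
Near $\cS_k\cong\Hir_m$, the map $F$ is the projection of a disk bundle with Euler number $-a_k$ on a fiber of $\rho_m$ and $0$ on $S_m$.

\item
Over a neighborhood of $S_m$, the map $F$ is a product bundle in which the $\cS_k$ are constant.
\end{itemize}
\end{theorem}

The pencil versions are obtained by blowing down.

\begin{corollary}\label{cor:pencil}
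Let $F:X\to\Hir_m$ be as in Theorem~\ref{thm:closed}.
\begin{enumerate}[(1)]
\item
Any of the sections with $a_k=1$ can be blown down along their rulings. The induced map to $\Hir_m$ is modeled on $(z_1,[z_2:z_3])$ along the resulting base curves.

\item
If $m=1$, blowing down $F^{-1}(S_1)$ gives a map to $\PP^2$, with sections whose normal bundles have degrees $-a_k$. Any of those with $a_k=1$ can be blown down further, to base points modeled on $[z_1:z_2:z_3]$.
\end{enumerate}
These maps agree with $F$ away from the blown-down loci, and so have the same monodromies.
\end{corollary}

The three statements are proved in Section~\ref{sec:construction}.

\section{Isomorphisms of Lefschetz fibrations}\label{sec:iso}

For a Lefschetz fibration $h:W\to D^2$, let $\Aut(h)$ be the group of diffeomorphisms $\Phi$ of $W$ which satisfy $h\circ\Phi=h$ and are the identity near all of $\Pa W$.

\begin{theorem}\label{thm:iso}
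Assume $(g,b)\neq(0,0),(1,0)$.
\begin{enumerate}[(1)]
\item
Let $h:W\to D$ and $h':W'\to D$ be Lefschetz fibrations with the same critical values, and with the same monodromy under an identification of their reference fibers. Then there is a diffeomorphism $\Phi:W\to W'$ with $h'\circ\Phi=h$ which respects the trivializations of the horizontal boundaries.

\item
For any Lefschetz fibration $h:W\to D^2$, the group $\Aut(h)$ is connected.
\end{enumerate}
\end{theorem}

\begin{proof}
We first reduce both statements to a neighborhood of $R=\Critv(h)$. In (1), transport the given identification to the fibers over each $y\notin R$. As the monodromies agree, this singles out an isotopy class $\mathcal{I}_y$ of diffeomorphisms $h^{-1}(y)\to h'^{-1}(y)$ respecting the trivializations near the boundary. By (S1), the spaces $\mathcal{I}_y$ form a bundle $\mathcal{I}$ over $D\setminus R$ with contractible fiber. Sections of $\mathcal{I}$ therefore extend from closed subsets, uniquely up to relative homotopy. So for (1) it suffices to define $\Phi$ over a neighborhood of each critical value, with $\Phi$ in $\mathcal{I}$ on regular fibers.

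In (2) take $W'=W$ and let $\mathcal{I}_y$ be the class of the identity. Any $\Phi\in\Aut(h)$ is a section of $\mathcal{I}$, because it is the identity over $\Pa D^2$ and $D^2\setminus R$ is connected. So for (2) it suffices to isotope $\Phi$ to the identity over a neighborhood of each critical value.

Translate a critical value to $0$, so that $h=zw$ in a chart. Let $Q=\{|z|,|w|\leq\kappa\}$ for small $\kappa$, and let $V$ be a much smaller disk around $0\in D$. A regular fiber over $V$ meets $Q$ in an annulus around the vanishing cycle $c$. Outside $Q$ we have a bundle over $V$ whose fiber is the cut surface $\Sigma'$, so
\begin{equation}\label{eq:split}
h^{-1}(V)=\bigl(Q\cap h^{-1}(V)\bigr)\cup(V\times\Sigma').
\end{equation}
We choose the product structure to be the given one near the horizontal boundary, and to be defined by $z$ near $|z|=\kappa$ and by $w$ near $|w|=\kappa$.

\emph{Proof of (1).} Decompose $h'$ in the same way, and take $\phi\in\mathcal{I}_y$ for one $y\in V\setminus\{0\}$. It conjugates the monodromies around $0$, so by (S2) it matches the vanishing cycles up to isotopy. By uniqueness of tubular neighborhoods, we may assume that near the annulus in $Q$ it is given by $(z,w)\mapsto(z,w)$ or $(z,w)\mapsto(w,z)$. Define $\Phi$ by the same formula on the first piece of \eqref{eq:split}, and as $\id_V\times\phi$ on the second. It lies in $\mathcal{I}$ over the connected set $V\setminus\{0\}$.

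\emph{Proof of (2).} A vector field annihilated by $dh$ keeps this property when multiplied by a cut-off function. Hence any isotopy of the germ of $\Phi$ at the critical point, through germs preserving $zw$, is realized by an isotopy in $\Aut(h)$. Since $zw$ is homogeneous, the germs
\[
p\longmapsto s^{-1}\Phi(sp)\qquad(0<s\leq1)
\]
preserve it, and they extend smoothly to $s=0$ by the derivative $L=d\Phi_0$. The real linear map $L$ preserves the non-degenerate complex bilinear form $H$ associated with $zw$. Thus $H(L(iu),Lv)=iH(u,v)=H(iLu,Lv)$, and $L$ is complex linear. Consequently $L(z,w)$ is $(\lambda z,\lambda^{-1}w)$ or $(\lambda w,\lambda^{-1}z)$ for some $\lambda\in\C^*$. Joining $\lambda$ to $1$, we may assume that the germ of $\Phi$ is the identity or the interchange of $z$ and $w$. The interchange reverses $c$ in nearby fibers, where $\Phi$ is isotopic to the identity. This contradicts (S2). So, for small $\kappa$, the map $\Phi$ is the identity near $Q$.

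On the second piece of \eqref{eq:split}, $\Phi$ is now a map $V\to\cD(\Sigma')$. Its class in $\cM(\Sigma')$ becomes trivial in $\cM(\Sigma)$, so it is a power of $t_{c_+}t_{c_-}^{-1}$ by (S3). Let $\chi$ be a cut-off function of $|z|^2+|w|^2$, supported in the chart and equal to $1$ near $Q$, and put
\[
T_s(z,w)=\bigl(e^{2\pi is\chi}z,\ e^{-2\pi is\chi}w\bigr).
\]
This is a path in $\Aut(h)$ starting at the identity. Its end $T_1$ is the identity near $Q$ and induces $(t_{c_+}t_{c_-}^{-1})^{\pm1}$ on $\Sigma'$. After composing $\Phi$ with a power of $T_1$, the map $V\to\cD(\Sigma')$ therefore lands in the identity component. As $V$ is a disk, it is homotopic to the constant map $\id$. Cutting off this homotopy near $\Pa V$ makes $\Phi$ the identity over a neighborhood of $0$.
\end{proof}

\section{Construction of bifibrations from compatible pairs}\label{sec:construction}

If $(g,b)=(0,0)$, then $R$ is empty and the product $Z\times\PP^1$ proves both theorems. The case $(g,b)=(1,0)$ reduces to $(1,1)$. Indeed, non-separating curves in $\Sigma_1^1$ and in the torus correspond bijectively up to isotopy, with the same geometric intersection numbers, and the kernel of $\cM(\Sigma_1^1)\to\cM(\Sigma_1^0)$ is generated by $t_{\delta_1}$ \cite{FM}. So $\theta$ lifts to a representation satisfying the same hypotheses, and at the end we cap off the boundary or forget the section. From now on we may use Theorem~\ref{thm:iso}.

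Fix a Lefschetz fibration $h:W\to D^2$ with monodromy $\theta$, and a collar $U$ of $\Pa W$, which we shrink when necessary. A \emph{family} over a surface $B$ is a proper map $F:X\to B\times D^2$ with the following properties.
\begin{enumerate}[(i)]
\item
The projection $X\to B$ is a submersion, each slice $F_x:W_x\to D^2$ is a Lefschetz fibration, and each critical point has a chart in which
\begin{equation}\label{eq:fold}
F(x,z,w)=\bigl(x,\ r(x)+zw\bigr)
\end{equation}
for a smooth function $r$.

\item
A neighborhood of $\bigcup_x\Pa W_x$ is identified with $B\times U$, and there $F=\id_B\times h$.
\end{enumerate}
Families pull back under smooth maps of the base.

\begin{lemma}\label{lem:model}
Let $\tau_\mu^\epsilon$ be compatible with $\theta$. There are a disk $\Delta=\{|x|\leq x_0\}$ and a Lefschetz bifibration over $\Delta\times D^2$ whose slice over $x_0$ is $h$ and whose braid monodromy factorization is $\tau_\mu^\epsilon$. It satisfies \textup{(ii)}, and it is a family over $\Delta\setminus\{0\}$.
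\end{lemma}

\begin{proof}
Let $D\subset\Int(D^2)$ be an open disk containing $\mu$ and no other points of $R$. By the Riemann mapping theorem, $D$ has a holomorphic coordinate $y$, with range $|y|<1$, in which the ends of $\mu$ are $\pm\ell$ for some $0<\ell<1$. The arc $\mu$ is isotopic to $[-\ell,\ell]$. Put $x_0=\ell^{2/|\epsilon|}$. In $\Delta\times D\times\{(z,w)\in\C^2 : |z|\leq3\}$ define $Y_0$ by
\[
\begin{array}{ll}
z^2+w^2=x-y^2 & (\epsilon=1),\\[2pt]
z^2+w^2=y\pm x & (\epsilon=2),\\[2pt]
z^2+w^2=y\pm\overline{x} & (\epsilon=-2),\\[2pt]
z^3-3xz+w^2=2y & (\epsilon=3),
\end{array}
\]
where $\pm$ means the disjoint union of the two hypersurfaces. Project $Y_0$ to $(x,y)$. The critical values form the curve $y^2=x^\epsilon$, or $y^2=\overline{x}^2$ if $\epsilon=-2$. The origin is thus the only special value, it is of the type required in Definition~\ref{def:bif}, and the braid monodromy is $\tau_\mu^\epsilon$. The slices are holomorphic. So the holomorphic Morse lemma with parameters gives charts \eqref{eq:fold}, in the original coordinate of $D^2$, at all critical points other than the cusp or branch point.

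The fibers of $Y_0$ are double covers of the disk $|z|\leq3$, branched within $|z|<2$. In particular, $Y_0\to\Delta\times D$ is a product where $|z|\geq2$. Consider the fiber $\Sigma_0$ over $(x_0,0)$, with the vanishing cycles of the segments from $0$ to $\pm\ell$. For $\epsilon=1$ it is an annulus, and both cycles are its core. For $\epsilon=\pm2$ it consists of two annuli, and the cycles are their cores. For $\epsilon=3$ it is a one-holed torus, and the cycles lie over $[-\sqrt{3x_0},0]$ and $[0,\sqrt{3x_0}]$, so they cross once.

By compatibility, $\Sigma_0$ embeds in the interior of the fiber $\Sigma$ of $h$ over $y=0$, preserving orientations, so that these cycles go to the corresponding vanishing cycles of $h$. Put
\[
Y=Y_0\cup\bigl(\Delta\times D\times\overline{\Sigma\setminus\Sigma_0}\bigr).
\]
The slice of $Y$ over $x_0$ has the same monodromy as $h$ over $D$, and Theorem~\ref{thm:iso}(1) identifies it with $h^{-1}(D)$. Over $\Delta\times\{\ell<|y|<1\}$ the map $Y\to\Delta\times D$ is a surface bundle with trivialized boundary. As $\Delta$ is contractible, it is there the product of $\Delta$ with its slice over $x_0$. We can therefore glue $Y$ to $\Delta\times\bigl(W\setminus h^{-1}(\{|y|\leq\ell\})\bigr)$, and this gives the required bifibration.
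\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
For $n=0$ take $D^2\times W$. Otherwise let $X_i\to\Delta_i\times D^2$ be the bifibration of Lemma~\ref{lem:model} for the $i$-th factor. Cut $D^2$ into $n$ sectors, numbered counterclockwise, and choose a point $x_i$ inside the $i$-th sector with $|x_i|<1/2$. Choose a smooth map from this sector to $\Delta_i$ which equals $x-x_i$ near $x_i$, vanishes nowhere else, and sends a neighborhood of the radial sides to the base point of $\Delta_i$. Pull back $X_i$ under this map. Near the radial sides all the pull-backs are the product with $W$, so they fit together to a bifibration
\[
F_0:X_0\to D^2\times D^2 .
\]
Its slice over $q_0=0$ is $h$. A path from $0$ to $x_i$ within the $i$-th sector contributes the factor $\tau_{\mu_i}^{\epsilon_i}$. Note that $F_0$ satisfies (ii) and is a family away from the points $x_i$.
\end{proof}

\begin{lemma}\label{lem:extend}
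Let $A$ be a closed collar of the boundary of a disk $B$. A family over $A$ extends over $B$ if its critical values trace the trivial braid along $\Pa B$.
\end{lemma}

\begin{proof}
The sets $R(x)=\Critv(F_x)$ extend to a smooth family of $d$-point subsets of $\Int(D^2)$, parametrized by $x\in B$. Since $B$ is contractible, isotopy extension gives a smooth family $\psi_x\in\cD(D^2)$, $x\in B$, such that $\psi_x(R(x))$ is independent of $x$ and $\psi_x$ is a translation near each point of $R(x)$. Compose each slice with $\psi_x$, and adjust the identification in (ii) by $\psi_x\times\id$ near the horizontal boundary. This is an invertible operation on families, over $A$ as well as over $B$. We may thus assume that $R(x)$ is constant.

Every vector field on $A$ now has a lift which annihilates the $D^2$-component of $F$ and is the product lift on $A\times U$. Indeed, such lifts exist at regular points, they exist in the charts \eqref{eq:fold} because $r$ is constant, and they can be patched by a partition of unity. Their flows show that the family is a bundle over $A$ whose fiber is a slice $W_x$ and whose structure group is $\Aut(F_x)$. This group is connected by Theorem~\ref{thm:iso}(2). So the bundle is trivial over the annulus $A$, and it extends as a product.
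\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We begin with a cap for $W$ that carries a circle action. Let $\widehat{\Sigma}$ be the closed surface obtained by attaching disks $\{|v_k|\leq1\}$ to $\Sigma$, and extend each coordinate $v_k$ slightly. For small $\kappa>0$, let $N$ be the union of
\[
\{1-\kappa<|y|\leq\infty\}\times\widehat{\Sigma}
\qquad\text{and $b$ copies of}\qquad
\{|y|<1\}\times\{|v|<1+\kappa\},
\]
where the $k$-th copy is glued by $v_k=(y/|y|)^{a_k}v$. The centers of the $k$-th disks form a section $s_k$ of $y:N\to\PP^1$ with self-intersection $-a_k$. The unit circle acts on $N$ by
\[
u\cdot(y,p)=(uy,p),\qquad u\cdot(y,v)=(uy,u^{-a_k}v)
\]
on the respective pieces. This action covers the rotation of $\PP^1$, preserves each $s_k$, and fixes the fiber over $\infty$ pointwise.

Remove from $N$ the region $|y|>1$ and the open unit disks around the sections. What remains is invariant. Over $|y|=1$ it is a $\Sigma$-bundle whose monodromy, relative to the boundary trivialization $v$, is $t_{\delta_1}^{a_1}\cdots t_{\delta_b}^{a_b}=\theta(\alpha_\Pa)$. We may therefore identify this remainder with the collar $U$, respecting the projections and the horizontal trivializations.

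Cover $\PP^1$ by the disks $B_0=\{|x|\leq1\}$ and $B_1=\{1/2\leq|x|\leq\infty\}$. On $A=B_0\cap B_1$ put $u=x/|x|$. For a manifold $M$ with a circle action, let $M(m)$ be the bundle over $\PP^1$ obtained by identifying
\[
(x,u^m\cdot p)\in B_0\times M\quad\text{with}\quad(x,p)\in B_1\times M\qquad(x\in A).
\]
Then $\C(m)$ is the line bundle of degree $m$. So $\PP^1(m)=\Hir_m$, with $S_m=\{y=\infty\}$. We choose the holomorphic structure of $\C(m)$ so that the trivialization over $B_0$ is holomorphic.

Consider $F_0:X_0\to B_0\times D^2$ from the proof of Theorem~\ref{thm:disk}. Along $|x|=1$ its critical values $R(x)$ trace the braid $t_\Pa^m$. Now read its restriction to $A$ in the trivializations of $D^2(m)$ and $U(m)$ over $B_1$. We obtain a family with critical values $u^{-m}R(x)$, and these trace the trivial braid. By Lemma~\ref{lem:extend} this family extends over $B_1$. The result is a bifibration $X^\circ\to D^2(m)$ in which a collar of $\Pa X^\circ$ is identified with $U(m)$. Put
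\[
X=X^\circ\cup_{U(m)}N(m),\qquad \cS_k=s_k(m),
\]
and let $F:X\to\PP^1(m)=\Hir_m$ be the evident map. The manifold $X$ is closed, and no critical points were added with $N(m)$. The monodromies of $F$ are those of $F_0$. The normal bundle of $\cS_k$ has Euler number $-a_k$ on a fiber of $\rho_m$. Finally, the circle acts trivially on the factor $\widehat{\Sigma}$. Hence $F$ is a product near $S_m$ in which the $\cS_k$ are constant, and the Euler number on $S_m$ is $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pencil}]
View $\Hir_m$ as the bundle of lines in $\mathcal{O}\oplus\mathcal{O}(-m)$, with $S_m$ given by the first summand. The tautological line bundle has degree $-1$ on a fiber and $0$ on $S_m$. So it is the normal bundle of $\cS_k$ when $a_k=1$. A neighborhood of $\cS_k$ is then the blow-up of a ball bundle in $\mathcal{O}\oplus\mathcal{O}(-m)$ along the zero section, and $F$ is fiberwise projectivization. This proves (1). For (2), write $F$ near $S_1$ as a product with fiber $\widehat{\Sigma}$ and blow down $S_1$ in the first factor. Each section becomes a copy of $\PP^2$ with normal bundle $\mathcal{O}(-a_k)$. When $a_k=1$, its neighborhood is the blow-up of a ball in $\C^3$, and the map is projectivization.
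\end{proof}

\begin{remark}\label{rem:charts}
Let $(x,y)$ be coordinates on $\Hir_m\setminus S_m$ given by a holomorphic chart of $\PP^1$ and a holomorphic trivialization of $\C(m)$. The form \eqref{eq:fold} survives multiplication of $y$ by a nowhere vanishing function of $x$, so the construction gives the following. Each critical point of $F$ other than a cusp or a branch point has a chart \eqref{eq:fold}, and $r$ is holomorphic near positive double points. Near a cusp or a branch point, $X$ has a complex structure for which $F$ is holomorphic.
\end{remark}

\section{Almost complex and symplectic structures on bifibrations}\label{sec:symp}

Let $F:X\to\Hir_m$ be the bifibration just constructed, and put $f=\rho_m\circ F$. An \emph{irreducible component} of $F$ is the closure of a component of $F^{-1}(q)\setminus\Crit(F)$, for some $q\in\Hir_m$. Let $\widetilde{S}_m$ be a section of $F$ over $S_m$ which is disjoint from the $\cS_k$ or contained in one of them. (Positivity of intersections makes some such condition necessary in what follows.)

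\begin{theorem}\label{thm:symp}
Let $O\subset X$ be any open neighborhood of the critical points lying over negative double points. There are almost complex structures $J$ on $X$ and $J'$ on $\Hir_m$ with the following properties, where $\PP^1$ has its standard structure.
\begin{itemize}
\item
The maps $\rho_m$ and $f$ are holomorphic.

\item
The map $F$ is holomorphic outside $O$, and its restriction to every fiber of $f$ is holomorphic.

\item
The submanifolds $S_m$, $\widetilde{S}_m$, $\cS_1,\ldots,\cS_b$ and $\Crit(F)$ are holomorphic.
\end{itemize}
If a class $c\in H^2_{\mathrm{dR}}(X)$ is positive on all irreducible components of $F$, then $J$ is tamed by a symplectic form.
\end{theorem}

\begin{proposition}\label{prop:class}
Such a class $c$ exists provided that, for each $i$ with $\epsilon_i=\pm2$, the two vanishing cycles of $\mu_i$ are not isotopic in $\Sigma_g^b$.
\end{proposition}

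\begin{proof}[Proof of Theorem~\ref{thm:symp}]
\emph{The structure $J'$.}
The almost complex structures on $\Hir_m$ which are standard on the fibers and make $\rho_m$ holomorphic are the sections of an affine bundle. Near a sheet $y=r(x)$ of $\Critv(F)$, take the one for which $(x,y-r(x))$ are holomorphic coordinates. This is independent of the choice of coordinates in Remark~\ref{rem:charts}, and it is the standard structure wherever $r$ is holomorphic. These structures therefore fit together with the standard one near cusps, branch points and positive double points. We obtain a structure near the compact set $F(\Crit(F)\setminus O)$. Extend it to a structure $J'$ on $\Hir_m$ which is standard near $S_m$.

\emph{The structure $J$.}
Near each critical point take the complex structure of a small chart from Remark~\ref{rem:charts}, contained in $O$ if the point lies in $O$. Near each regular point write $F$ as a projection with fiber $\C$, so that $\cS_k$ or $\widetilde{S}_m$ lies in the zero section if it passes through the point, and take $J'\oplus i$. Each of these local structures has all the properties listed in the theorem. Choose a finite cover by them, with structures $J_\alpha$, in which each cusp and branch point lies in only one set.

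At a critical point, all the $J_\alpha$ defined there agree on $\Ker dF$. For a cusp or a branch point there is nothing to prove. At any other critical point, $\Ker dF$ is the tangent space of a fiber of $f$. The Hessian $H$ of $y$ on that fiber is non-degenerate and satisfies $H(J_\alpha u,v)=iH(u,v)$, which determines $J_\alpha$.

Let $P=\sum\chi_\alpha J_\alpha$ for a subordinate partition of unity. The listed properties are linear conditions, so $P$ inherits them. A real eigenvector of $P$ would thus be killed by $df$, and then by $dF$. But $P$ has no real eigenvector in $\Ker dF$: at a critical point it restricts to a complex structure, and at a regular point every $J_\alpha$ turns the oriented plane $\Ker dF$ in the positive direction. So $P$ has no real eigenvalues.

Following Gompf \cite{Gom}, let $J$ act as $i$, respectively $-i$, on the generalized eigenspaces of $P$ for eigenvalues in the upper, respectively lower, half-plane. This is a smooth real endomorphism with $J^2=-1$. The passage from $P$ to $J$ preserves invariant subspaces and intertwining relations, and it fixes complex structures. Hence $J$ has the listed properties. It also orients the regular fibers of $F$ positively.

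\emph{A closed form taming $J$ on $\Ker dF$.}
Let $\gamma$ be a closed form representing $c$, and fix $q\in\Hir_m$. By the Poincar\'e lemma there is a $1$-form $\lambda$ on $X$ such that $\gamma+d\lambda$ tames $J$ near the critical points in $F^{-1}(q)$. On each component $C^\circ$ of $F^{-1}(q)\setminus\Crit(F)$, this form is positive near the ends and has positive integral. So it agrees, outside a compact set, with a positive form on $C^\circ$ having the same integral. The difference is the differential of a compactly supported $1$-form on $C^\circ$. Extend these $1$-forms to $X$, with disjoint supports away from $\Crit(F)$, and add them to $\lambda$. We get $\lambda_q$ such that $\gamma+d\lambda_q$ tames $J$ on $\Ker dF$ along $F^{-1}(q)$.

The unit vectors in $\Ker dF$ form a compact set, so the same holds over a neighborhood of $q$. Choose a finite partition of unity $\{\beta_j\}$ on $\Hir_m$ subordinate to such neighborhoods of points $q_j$, and put
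\[
\eta=\gamma+d\sum_j(\beta_j\circ F)\,\lambda_{q_j}.
\]
On $\Ker dF$ this closed form equals $\sum_j(\beta_j\circ F)(\gamma+d\lambda_{q_j})$, so it tames $J$ there.

\emph{The symplectic form.}
Let $\sigma$ be a K\"ahler form for the standard structure of $\Hir_m$, and let $\omega_0$ be an area form on $\PP^1$. For $v\in\Ker df$ we have $F^*\sigma(v,Jv)\geq0$, with equality only if $v\in\Ker dF$. This holds also in $O$, since $F$ is holomorphic on the fibers of $f$. By compactness, $\eta+sF^*\sigma$ tames $J$ on $\Ker df$ for large $s$. Likewise $f^*\omega_0(v,Jv)\geq0$ for all $v$, with equality only if $v\in\Ker df$. Hence, for $t$ large relative to $s$, the closed form
\[
\omega=\eta+s\,F^*\sigma+t\,f^*\omega_0
\]
tames $J$ on all of $TX$. In particular, it is symplectic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
The product case $(g,b)=(0,0)$ is clear. For $(g,b)=(1,0)$ we use the lifted pair and its section, so we may exclude both cases.

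Since $\Crit(F)$ is a submanifold of codimension $4$, the plane bundle $\Ker dF$ extends from $X\setminus\Crit(F)$ to $X$. Let $e$ be the Euler class of the extension, and put
\[
c=-e+3\sum_k\PD[\cS_k].
\]
A cuspidal fiber is irreducible and homologous to a regular fiber, so it suffices to consider a component $C$ of a smooth or nodal fiber. In a chart $(z_1,zw)$ at a node, the vector field $(0,z,-w)$ trivializes $\Ker dF$ off $\Crit(F)$. The complement of $\Crit(F)$ in this chart is homotopy equivalent to $S^3$, so the trivialization extends up to homotopy. The field is radial on both branches of the singular fiber, and the Poincar\'e--Hopf theorem gives $e[C]=\chi(C\setminus\Crit(F))$.

Cut $\Sigma$ along the vanishing cycles of this fiber, and let $\Sigma_C$ be the piece corresponding to $C$. If it contains $j$ components of $\Pa\Sigma$, then $C$ meets $j$ of the sections, and
\[
c[C]=-\bigl(\chi(\Sigma_C)+j\bigr)+3j=2j-\chi(\Sigma_C).
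\]
For $j\geq1$ this is positive, because $\chi(\Sigma_C)\leq1$. Suppose $j=0$. The piece $\Sigma_C$ is not a disk, as vanishing cycles are essential. It is not an annulus between two different vanishing cycles, by hypothesis. It is not a sphere, a torus, or an annulus between the two sides of one vanishing cycle, since $\Sigma$ is neither a sphere nor a closed torus. Hence $\chi(\Sigma_C)<0$.
\end{proof}

\begin{remark}
In \cite[Proposition 5.4]{Hay}, symplectic forms on the blown-down manifolds of Corollary~\ref{cor:pencil} are deduced from the conclusions of Theorems~\ref{thm:closed} and~\ref{thm:symp} by quoting the blow-down theorem of Li, Ruan and Zhang \cite{LRZ}. We do not alter or repeat that step.
\end{remark}

\end{document}
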